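\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Stability and explosion of dissipative systems with a fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Khasminskii's Lyapunov test fails for fractional Brownian motion of every Hurst index $H\ne\frac12$. A polynomial system with $\langle x,b(x)\rangle=-|x|^2$ can explode from deterministic initial values under an arbitrarily small additive or linear noise. We also prove a Lyapunov criterion which replaces the test and gives global flows, random attractors and exponential stability. Its exponents are optimal. For drifts with dissipation of order $k$ and growth of order $m$, a random attractor always exists under small additive noise if and only if $k\ge(1-H)(m-1)$.
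\end{abstract}

\textbf{Keywords}: fractional Brownian motion, Lyapunov function, explosion, exponential stability, random attractor.

\section{Introduction}

This paper concerns the long time behavior of the stochastic differential equation
\begin{equation}\label{sde}
dx_t=b(x_t)\,dt+g(x_t)\,dB^H_t,\qquad x_0\in\R^d,
\end{equation}
where $B^H$ is a fractional Brownian motion and $b$ is dissipative. As a model class, for $1\le k\le m$ let $\cD(k,m)$ consist of the smooth vector fields, in any dimension, for which there are $h,L>0$ with
\begin{equation}\label{class}
\langle x,b(x)\rangle\le-h|x|^2(1+|x|)^{k-1},\qquad |b(x)|\le L|x|(1+|x|)^{m-1}\qquad\text{for all }x.
\end{equation}

For an It\^o equation, Lyapunov's second method rests on the identity
\[
d\,E|x_t|^2=E\big(2\langle x_t,b(x_t)\rangle+\operatorname{tr}gg^{\rm T}(x_t)\big)\,dt,
\]
in which only the radial part of $b$ appears. By Khasminskii's test \cite{khas}, the first inequality in \eqref{class} therefore excludes explosion when $g$ grows linearly, and gives exponential stability when $g(x)=Cx$ with $C$ small. The exponent $m$ plays no role. This is what makes the method effective for systems with an energy-conserving nonlinearity.

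No such identity is available when $H\neq\frac12$. Duc, Hong and Cong \cite{DHC} introduced Lyapunov functions in this setting. For $H>\frac12$, a globally Lipschitz, strongly dissipative drift and a small linear noise, they proved exponential stability and the existence of a random attractor; see also \cite{DH}. Other results in the area likewise restrict the non-radial part of the drift. Hairer \cite{hairer} assumes a monotonicity condition, and Bonnefoi, Chandra, Moinat and Weber \cite{BCMW} treat a radial damping. Riedel and Scheutzow \cite{RS} and Duc \cite{duc} assume that the tangential part of $b$ grows linearly. For additive noise, Scheutzow and Schulze \cite{SS} allow quadratic tangential growth, and Li and Ying \cite{LY} allow any order $m<2+H$. Duc and Jost \cite{DJ} use strong Lyapunov functions, for which the Lyapunov inequality must survive perturbations of $b$ of a fixed size.

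The known counterexamples with such drifts involve either a specially constructed deterministic driving path \cite{CHJ,LY}, or exceptional random initial values under Brownian noise \cite{CES}. Neither phenomenon contradicts Khasminskii's test. To our knowledge, it has remained open whether the test holds for fractional Brownian motion and, if it does not, what the correct condition is. We answer both questions.

The test fails for every $H\ne\frac12$ (Theorem \ref{explosion}). For instance, the drift of
\begin{equation}\label{intro-ex}
\begin{aligned}
du&=[-u+u(v^2+w^2)-u^2vw]\,dt,\\
dv&=[-v-u^2v+u^3w]\,dt+\sigma u\,dB^H,\\
dw&=[-w-u^2w]\,dt+\sigma u\,dB^H
\end{aligned}
\end{equation}
satisfies $\langle x,b(x)\rangle=-|x|^2$. Nevertheless, for $H\in(\frac12,\frac34)$ and any $\sigma\neq0$, the solution starting at $(R,0,0)$ explodes before time $1$ with a probability that tends to one as $R\to\infty$. There are similar examples with nondegenerate additive noise, in which every solution explodes with positive probability. The mechanism is a dynamical counterpart of arbitrage with fractional Brownian motion \cite{rogers}. The variable $w$ records the recent increments of the noise. The conservative part of the drift amplifies this record into $v$, and since the increments are correlated, $\int v\,dB^H$ steadily supplies energy.

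Theorem \ref{lyap} gives the criterion which does hold. If the system moves with frequency $\Lambda(x)$, and the noise acts on $\log V$ with strength $\eps(x)$, then the It\^o correction has to be replaced by a multiple of $\eps\Lambda^{1-H}V$. The two theorems meet exactly (Theorem \ref{sharp}). In the class $\cD(k,m)$ with $m>1$,
\begin{itemize}
\item a global flow and a random attractor always exist under small additive noise if and only if $k\ge(1-H)(m-1)$, for every $H\in(0,1)$;
\item global exponential stability always persists under small linear noise if and only if $k\ge1+(1-H)(m-1)$, for $H\in(\frac13,1)$, $H\ne\frac12$.
\end{itemize}
In particular, with linear damping, the linear growth of the drift assumed in \cite{DHC} cannot be replaced by any higher power. As further applications, we obtain exploding systems with a quadratic energy-conserving nonlinearity, and a random attractor for the Lorenz system under bounded multiplicative noise of any intensity when $H>\frac12$.

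\section{Preliminaries}

\subsection{Pathwise solutions and random attractors}

Let $B=B^H$ be a two-sided fractional Brownian motion in $\R^{d'}$ with independent components. We write $B_{s,t}=B_t-B_s$, and $\|\cdot\|_{\nu,I}$ for the $\nu$-H\"older seminorm on $I$. Throughout, $b$ is locally Lipschitz and $g$ is smooth. Constants $C,c$ may change from line to line.

If $H>\frac13$, we fix $\nu\in(\frac13,\min\{H,\frac12\})$ and read \eqref{sde} as a rough equation driven by the canonical geometric lift $\mathbf B=(B,\mathbb B)$ \cite{FH,FV}. This is the Young equation for $H>\frac12$ and the Stratonovich equation for $H=\frac12$, and the classical chain rule holds. If $H\le\frac13$, we fix $\nu\in(0,H)$, put $\mathbb B=0$, and assume that $g$ is constant unless stated otherwise. In both cases there is a unique maximal solution $\varphi(t,\omega)x_0$. Its explosion time $T_\infty(x_0)$ is lower semicontinuous, and the solution is continuous in $(t,x_0)$ on $\{t<T_\infty(x_0)\}$.

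We use the following form of \cite[Theorem 4.10 and Lemma 7.3]{FH}. Let $x$ be controlled by a rough path $\mathbf X$, with derivative $g(x)$, on an interval of length at most one, and let $\|X\|_\nu+\|\mathbb X\|_{2\nu}^{1/2}\le\eta\le1$. Suppose that $x$ stays in a convex set on which $f$, $g$ and their first two derivatives are bounded by one. Then
\begin{equation}\label{rough}
\Big|\int_s^tf(x)\,d\mathbf X-f(x_s)X_{s,t}\Big|\le C\eta(1+M)^2|t-s|^{2\nu},\qquad M:=\|x\|_\nu+\|\mathcal R\|_{2\nu},
\end{equation}
where $\mathcal R_{s,t}=x_{s,t}-g(x_s)X_{s,t}$. Here $\R^d$ may carry any norm, and $C$ depends only on $\nu$ and $d'$.

The shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$ preserve the law of $B$ and are compatible with the lift \cite{BRS}, and $\theta_1$ is ergodic. We say that \eqref{sde} has a \emph{global flow} if no solution explodes, for all $\omega$ in a $\theta$-invariant set of full measure. Then $\varphi$ is a random dynamical system \cite{arnold}. A random set is \emph{tempered} if it lies in a centered ball of radius $\varrho(\omega)$ with $\log^+\varrho(\theta_t\omega)=o(|t|)$. A \emph{random attractor} is an invariant tempered compact random set which attracts all tempered sets in the pullback sense. It exists as soon as some tempered compact random set pullback absorbs all tempered sets, and it is then contained in that set \cite{FS}.

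\subsection{Sums along the noise}

We measure the noise on an interval $I$ by
\[
\Xi(I):=|I|^\nu\big(\|B\|_{\nu,I}+\|\mathbb B\|_{2\nu,I}^{1/2}\big).
\]
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{chaos}
Let $(U_i)$ be a stationary sequence in a finite sum of Wiener chaoses, with $|\operatorname{Cov}(U_0,U_i)|\le Ci^{2H-2}$ for $i\ge1$. Put $\bar H=\max\{H,\frac34\}$. Then $\|\sum_{i=0}^{n-1}(U_i-EU_i)\|_{L^r}\le C_rn^{\bar H}$ for every $r<\infty$.
\end{lemma}

\begin{lemma}\label{grid}
For an integer $N\ge1$ put $\xi_{N,i}=N^H\,\Xi([\frac iN,\frac{i+1}N])$. There is a constant $K_0$ such that
\[
M_N:=\max_{0\le i_1\le i_2\le N}\ \sum_{i_1\le i<i_2}\big(\xi_{N,i}^{1/\nu}-K_0\big)
\]
satisfies $\|M_N\|_{L^r}\le C_{r,\delta}N^\delta$ for all $N$, all $r<\infty$ and all $\delta>0$.
\end{lemma}

\section{A Lyapunov criterion for fractional noise}

For a function $V\ge0$ put $\bar V=\max\{V,1\}$ and $G=g^{\rm T}\nabla\log V$. We impose three conditions.

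\medskip
($\mathbf H_1$) $V:\R^d\to[0,\infty)$ is continuous and is smooth on $\{V>0\}$. For some $c>0$ and all large $|x|$, we have $|x|^c\le V(x)\le|x|^{1/c}$.

\medskip
($\mathbf H_2$) There are $R_0\ge0$, $L,\sigma,p>0$ and $q<pH$ with the following property. Put
\[
\Lambda(x)=L\bar V(x)^p,\qquad \eps(x)=\sigma\bar V(x)^q.
\]
For each $x$ with $V(x)>R_0$ there is a norm $|\cdot|_x$ on $\R^d$ such that, on $D_x=\{y:|y-x|_x\le1\}$, we have $V>0$ and
\[
|D\log V|_x\le1,\quad |b|_x\le\Lambda(x),\quad |D^jg|_x\le\Lambda(x)^H,\quad |D^jG|_x\le\eps(x),\qquad j=0,1,2.
\]
Operator norms are taken with $|\cdot|_x$ on $\R^d$ and the Euclidean norm on $\R^{d'}$.

\medskip
($\mathbf H_3$) For some $\alpha\in\R$,
\begin{equation}\label{criterion}
\langle\nabla V,b\rangle+K\eps\Lambda^{1-H}V\le-\alpha V\qquad\text{on }\{V>R_0\}.
\end{equation}

\begin{remark}
A solution needs a time of order at least $1/\Lambda$ to leave $D_x$. In a time $1/\Lambda$ the noise changes $\log V$ by about $\eps\Lambda^{-H}$. Condition \eqref{criterion} allows all these changes to have the same sign. Section \ref{sec:explosion} shows that one cannot count on cancellation between them.
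\end{remark}

\begin{lemma}\label{local}
Assume $(\mathbf H_1)$ and $(\mathbf H_2)$. There are $c_0,C>0$, depending only on $\nu$ and $d'$, with the following property. Let $I=[s,t]$, $V(x_s)>R_0$, $\Lambda(x_s)|I|\le c_0$ and $\Lambda(x_s)^H\,\Xi(I)\le c_0$. Then the solution stays in $D_{x_s}$ on $I$, and
\[
\log\frac{V(x_t)}{V(x_s)}\le\int_s^t\langle\nabla\log V,b\rangle(x_r)\,dr+C\eps(x_s)\,\Xi(I).
\]
\end{lemma}

\begin{proof}
We use the norm $|\cdot|_{x_s}$ and omit the argument $x_s$. Let $H>\frac13$. Rescale $I$ to $[0,1]$, dilate $\mathbf B$ by $\Lambda^H$ and divide $g$ by $\Lambda^H$. The drift is now bounded by $c_0$ on $D$, and \eqref{rough} applies with $\eta=\Lambda^H\Xi(I)\le c_0$. With $f=g/\Lambda^H$ it gives $M\le Cc_0(1+M)^2$ on each interval $[0,r]$ on which the solution is in $D$.

The noise has a H\"older exponent larger than $\nu$, so $M$ is continuous in $r$ and vanishes at $r=0$. For small $c_0$ it follows that $M<\frac12$, and the solution cannot leave $D$. By the chain rule, the term to be estimated is $\int_IG(x)\,d\mathbf B$. Estimate \eqref{rough} with $f=G/\eps$ bounds it by $C\eps\Lambda^{-H}\eta=C\eps\,\Xi(I)$.

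Now let $H\le\frac13$, so that $g$ is constant. Both $x_r$ and $\tilde x_r=x_r-gB_{s,r}$ stay within distance $2c_0$ of $x_s$, and $\frac d{dr}\tilde x_r=b(x_r)$. For $W=\log V$, the mean value theorem and the symmetry of $D^2W$ give
\[
|W(x_t)-W(\tilde x_t)|\le\eps\,\Xi(I),\qquad\big|\big(DW(\tilde x_r)-DW(x_r)\big)b(x_r)\big|\le\eps\Lambda\,\Xi(I).
\]
It remains to integrate $\frac d{dr}W(\tilde x_r)$ over $I$.
\end{proof}

\begin{theorem}\label{lyap}
There is a constant $K$, depending only on $H,d',p,q$, such that $(\mathbf H_1)$--$(\mathbf H_3)$ imply the following.
\begin{itemize}
\item[(i)] Equation \eqref{sde} has a global flow.
\item[(ii)] If $\alpha>0$, it has a random attractor, whose radius has finite moments of all orders.
\item[(iii)] If $\alpha>0$, $R_0=0$, $V(0)=0$ and $q+p(1-H)\ge0$, then there is an a.s.\ finite $M(\omega)$ with
\[
V(\varphi(t,\omega)x)\le M(\omega)e^{-\alpha t/3}V(x)\qquad\text{for all }x\in\R^d,\ t\ge0.
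\]
\end{itemize}
\end{theorem}

\begin{proof}
In {\bf Step 1} we estimate $\log V$ while the solution stays in one dyadic shell, using a time grid adapted to that shell. {\bf Step 2} combines the shells over a unit of time, and {\bf Step 3} iterates the result. By self-similarity we may replace $(b,g,\sigma,\alpha)$ by $(b/L,g/L^H,\sigma/L^H,\alpha/L)$, and so assume $L=1$. Put $\kappa=q+p(1-H)$ and $\rho=pH-q>0$.

\medskip
{\bf Step 1.} For $j\ge0$ let
\[
S_j=\{V>R_0,\ 2^{j-1}\le\bar V\le2^{j+2}\},\qquad N=N_j=\lceil2^{jp}\rceil.
\]
On $S_j$ we have $\Lambda\le4^pN$ and $\eps\le C\sigma2^{jq}$. Suppose that a solution stays in $S_j$ during $[s,t]\subset[0,1]$. Divide the cell $[\frac iN,\frac{i+1}N]$ into $n_i=\lceil C_0(1+\xi_{N,i}^{1/\nu})\rceil$ equal parts. Every subinterval $J$ of such a part satisfies
\[
|J|\le(C_0N)^{-1},\qquad\Xi(J)\le n_i^{-\nu}\xi_{N,i}N^{-H}\le C_0^{-\nu}N^{-H}.
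\]
For large $C_0$, Lemma \ref{local} therefore applies to the intersection of each part with $[s,t]$. The interval $[s,t]$ is covered by at most $N(t-s)+2$ consecutive cells. By the definition of $M_N$, the error terms add up to at most
\[
C\sigma2^{jq}N^{-H}\big(N(t-s)+1+M_N\big)\le C_1\sigma2^{j\kappa}(t-s)+\sigma Y_j,\qquad Y_j:=C_12^{-j\rho}(1+M_{N_j}).
\]
Lemma \ref{grid} gives $\|Y_j\|_{L^r}\le C_r2^{-j\rho/2}$ for all $r$, so $Y=\sum_jY_j$ has all moments. We choose
\[
K=4^{|\kappa|}(C_1+7EY).
\]
Since $\bar V^\kappa\ge4^{-|\kappa|}2^{j\kappa}$ on $S_j$, condition \eqref{criterion} yields
\begin{equation}\label{shell}
\log\frac{V(x_t)}{V(x_s)}\le-\alpha_j(t-s)+\sigma Y_j,\qquad\alpha_j:=\alpha+7\sigma2^{j\kappa}EY.
\end{equation}

{\bf Step 2.} For $R>R_0$ put $\psi_t=\log\max\{V(x_t),R\}$ and $Y^R=\sum_{j:\,2^{j+1}\ge R}Y_j$. Every solution defined on $[s,t]\subset[0,1]$ satisfies
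\begin{equation}\label{up}
\psi_t-\psi_s\le\max\{-\alpha,0\}+\sigma Y^R.
\end{equation}
Indeed, if $\psi_t>\psi_s$, cut the interval $[e^{\psi_s},e^{\psi_t}]$ at the points $2,4,8,\dots$. For each piece, consider the first time at which $V(x_\cdot)$ reaches its upper end, and the last visit to its lower end before that time. These time intervals do not overlap. On each of them the solution stays in one shell, and different pieces can be assigned to different shells. Summing \eqref{shell} gives \eqref{up}. Applying \eqref{up} to $\theta_n\omega$ for all $n\in\mathbb Z$ shows that a.s.\ no solution explodes, whatever its initial time. This proves (i).

Now let $\alpha>0$, and let $0<\lambda\le\frac13$ satisfy $\lambda\le\alpha_j$ for all $j$. We claim that
\begin{equation}\label{down}
\psi_1\le\max\big\{\log R+\sigma Y^R,\ \psi_0-\lambda+2\sigma Y^R\big\}.
\end{equation}
This follows from \eqref{up} if the solution visits $\{V\le R\}$ or if $\sigma Y^R\ge\lambda$. It is trivial if $\psi_1\le\psi_0-\lambda$. In the remaining case, \eqref{up} on $[0,t]$ and on $[t,1]$ gives $|\psi_t-\psi_0|\le2\lambda<\log2$ for all $t\in[0,1]$. The solution then stays in the shell $S_j$ with $2^j\le\bar V(x_0)<2^{j+1}$, and \eqref{shell} proves the claim.

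\medskip
{\bf Step 3.} For (ii) take $\lambda=\min\{\alpha,\frac13\}$. Let $R(\omega)$ be the smallest $R\in\{1,2,4,\dots\}$ with $R>R_0$ and $4\sigma Y^R\le\lambda$. Since $\|Y^R\|_{L^r}\le C_rR^{-\rho/2}$ for every $r$, the variable $R(\omega)$ has all moments. Iterating \eqref{up} and \eqref{down} along the integers, we find for every solution and all real $s\le t$ that
\[
V(x_t)\le C\max\big\{e^{-\lambda(t-s)/2}V(x_s),\,R^*_t\big\},\qquad R^*_t:=\sup_{n\in\mathbb Z,\ n\le t}e^{-\lambda(t-n)/2}R(\theta_n\omega).
\]
Define
\[
\varrho(\omega)=\sup\big\{V(\varphi(t,\theta_{-t}\omega)x):\ t\ge0,\ V(x)<(1+V(0))e^{\lambda t/2}\big\}.
\]
Then $\varrho(\theta_t\omega)\le CR_t^*$ for all $t$. Hence $\varrho$ has all moments. It grows subexponentially along $\theta$, because $R(\theta_n\omega)=o(|n|)$ a.s. By $(\mathbf H_1)$, the compact set $\{V\le\varrho(\omega)\}$ is tempered and absorbs every tempered set. This proves (ii).

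For (iii) take $\lambda=(\alpha+7\sigma EY)/3$. At a point with $0<V\le1$, conditions $(\mathbf H_2)$ and $(\mathbf H_3)$ give $\alpha+K\sigma\le1$, so $\lambda\le\frac13$. Also $\lambda\le\alpha_j$, since $\kappa\ge0$. Letting $R\downarrow0$ in \eqref{up} and \eqref{down}, we get
\[
\sup_{t\le1}V(x_t)\le e^{\sigma Y}V(x_0),\qquad V(x_1)\le e^{-\lambda+2\sigma Y}V(x_0).
\]
As $-\lambda+2\sigma EY<-\alpha/3$, Birkhoff's ergodic theorem completes the proof.
\end{proof}

\begin{corollary}\label{power}
Let $0\le\delta\le1$, $m>\delta$ and $\gamma-\delta<H(m-\delta)$. Suppose that, for large $|x|$,
\[
|b(x)|\le L|x|^m,\qquad|D^jg(x)|\le\sigma|x|^{\gamma-j\delta},\quad j=0,1,2,
\]
and put $k_*=\gamma+(1-H)(m-\delta)$.
\begin{itemize}
\item[(i)] If $k_*\le1$ and $\langle x,b(x)\rangle\le C(1+|x|^2)$, there is a global flow.
\item[(ii)] Let $\langle x,b(x)\rangle\le-h|x|^{k+1}$ for large $|x|$, with $h>0$ and $k\ge1$. There are a global flow and a random attractor if $k>k_*$, and also if $k=k_*$ and $h>K'\sigma L^{1-H}$. Here $K'$ depends only on $H,d',m,\gamma,\delta$.
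\end{itemize}
\end{corollary}

\begin{proof}
Take $V(x)=|x|$ and $|v|_x=2|v|/|x|^\delta$. For large $|x|$ we have, on $D_x$,
\[
|D\log V|_x\le1,\quad|b|_x\le CL|x|^{m-\delta},\quad|D^jg|_x\le C\sigma|x|^{\gamma-\delta},\quad|D^jG|_x\le C\sigma|x|^{\gamma-1}.
\]
Thus $(\mathbf H_2)$ holds for large $R_0$, with $p=m-\delta$, $q=\gamma-1$ and constants $CL$, $C\sigma$. Condition \eqref{criterion} becomes $\langle x,b(x)\rangle+K'\sigma L^{1-H}|x|^{k_*+1}\le-\alpha|x|^2$.
\end{proof}

\begin{remark}
(i) For additive noise ($\gamma=0$, $\delta=1$), Corollary \ref{power}(i) gives a global flow for $m\le2+\frac H{1-H}$, endpoint included. The previous range was $m<2+H$ \cite{LY}. For Brownian motion, $m<\frac52$ becomes $m\le3$.

(ii) Time steps adapted to the size of the solution appear in \cite{BCMW}, and level crossings are used in \cite{LY}. Here the averaging in Lemma \ref{grid} takes the place of a single H\"older norm. This is why the exact exponent $H$ appears in \eqref{criterion}.
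\end{remark}

\section{Explosion of dissipative systems}\label{sec:explosion}

In this section $k\ge1$ and $a(x)=(1+|x|^2)^{(k-1)/2}$. We fix a smooth $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

\subsection{The case $H\ne\frac12$}

Write $x=(u,v,w)\in\R^3$, and number the coordinates $0,1,2$. Let $\Sigma$ be a $3\times d'$ matrix such that $Z=(Z^0,Z^1,Z^2)=\Sigma B^H$ satisfies
\[
c_\Sigma:=E[Z^1_1Z^2_1]\ne0.
\]
We consider
\begin{equation}\label{model}
dx=b(x)\,dt+(dZ^0,\ u^\gamma dZ^1,\ u^\gamma dZ^2),
\end{equation}
where either $\gamma=0$ (additive noise), or $\gamma=1$ and $Z^0=0$ (linear noise). In the second case $u$ is $C^1$, so the integrals are defined by parts for every $H$.

\begin{theorem}\label{explosion}
Let $H\in(0,1)$, $H\ne\frac12$, and $1\le k<\gamma+(1-H)(m-1)$. There is $b\in\cD(k,m)$ with $\langle x,b(x)\rangle=-a(x)|x|^2$, depending on $\Sigma$ only through the sign of $c_\Sigma$, such that the following holds for \eqref{model}.
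\begin{itemize}
\item[(i)] Almost surely, $T_\infty<1$ on an open set which contains $(R,0,0)$ for all large $R$. In particular, $\mP(T_\infty(R,0,0)<1)\to1$ as $R\to\infty$.
\item[(ii)] If $\gamma=0$ and $\Sigma$ has rank three, then $\mP(T_\infty(x_0)<2)>0$ for every $x_0\in\R^3$.
\end{itemize}
Statements (i) and (ii) also hold for a polynomial $b$, of a degree depending on $H$, with $\langle x,b(x)\rangle=-|x|^2$.
\end{theorem}

We first define the drift. Let $\iota$ be the sign of $(2H-1)c_\Sigma$, and let $n>0$ and $\ell$ satisfy
\begin{equation}\label{exponents}
\max\{n,\ k+1-2\gamma+2nH\}<\ell<n(1+H)+1-\gamma.
\end{equation}
Such an $\ell$ exists exactly when $k<\gamma+n(1-H)$. The field
\begin{equation}\label{F}
F(x)=\big(u^{n-1}(v^2+w^2)-\iota u^{\ell-1}vw,\ \ -u^nv+\iota u^\ell w,\ \ -u^nw\big)
\end{equation}
satisfies $\langle x,F(x)\rangle=0$.

For the polynomial example, take $k=1$ and an integer $n$ so large that \eqref{exponents} has an integer solution $\ell$, and put $b(x)=-x+F(x)$. System \eqref{intro-ex} is the case $\gamma=1$, $n=2$, $\ell=3$. For the example in $\cD(k,m)$, take $n=m-1$ and
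\begin{equation}\label{cutoff}
b(x)=-a(x)x+(1-\chi(u))\,\chi\Big(\frac{|F(x)|^2}{(1+|x|^2)^m}\Big)F(x),
\end{equation}
where the last term is zero for $u\le1$. One proof covers both examples.

When $u$ is frozen, the rescaled pair $(v,w)$ is close to the stationary Gaussian process
\[
v^*_\tau=\iota\int_0^\infty(r-1)e^{-r}Z^2_{\tau-r,\tau}\,dr,\qquad w^*_\tau=\int_0^\infty e^{-r}Z^2_{\tau-r,\tau}\,dr.
\]
Direct differentiation shows that
\begin{equation}\label{filter}
dv^*=(-v^*+\iota w^*)\,d\tau,\qquad dw^*=-w^*d\tau+dZ^2.
\end{equation}
The next lemma, proved in the Appendix, identifies the source of energy. It is the only place where $H\ne\frac12$ is needed.

\begin{lemma}\label{gain}
We have
\[
\vartheta:=E\int_0^1v^*dZ^1=|(2H-1)c_\Sigma|\,H\,\Gamma(2H)>0.
\]
Moreover, fix $\delta>0$. For an integer $N$ and $s\in[0,1]$ put $T=\lfloor N^\delta\rfloor$, $s_N=\lfloor sN^2\rfloor/N^2$ and $\hat Z_\tau=N^H(Z_{s_N+\tau/N}-Z_{s_N})$, and form $v^*,w^*$ from $\hat Z$. Almost surely, for all large $N$ and all $s\in[0,1]$,
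\begin{equation}\label{good}
\max_{0\le i\le T}\|\hat Z\|_{\nu,[i,i+1]}\le T^{1/8},\qquad\sup_{[0,T]}(|v^*|+|w^*|)\le T^{1/8},\qquad\int_0^Tv^*d\hat Z^1\ge\frac\vartheta2T.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{explosion}]
We follow the solution through short blocks of time. {\bf Step 1} fixes the scales. {\bf Step 2} compares the solution on one block with \eqref{filter}, and {\bf Step 3} computes the energy gained there. {\bf Step 4} shows that infinitely many blocks fit into a finite time, and {\bf Step 5} proves (ii).

\medskip
{\bf Step 1.} Put
\[
\beta_1=\gamma+\ell-n(1+H),\qquad\beta_2=\gamma-nH,\qquad\mu=n+\beta_1+\beta_2-1.
\]
Condition \eqref{exponents} says that $\beta_2<\beta_1<1$ and $\mu>k$. Define
\[
\eta=\min\{n\nu,\ \beta_1-\beta_2,\ 1-\beta_1,\ \mu-k\},\qquad\delta=\frac\eta{20n},
\]
\[
\cU=\big\{u>1,\ |v|<u^{\beta_1+\eta/80},\ |w|<u^{\beta_2+\eta/80}\big\}.
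\]
Fix $\omega$ as in Lemma \ref{gain}. Suppose that $x_s\in\cU$ at some time $s\in[0,1]$, and that $R:=u_s$ is large. The required size of $R$ depends on $\omega$, but not on $s$ or on the solution. Set
\[
N=\lfloor R^n\rfloor,\quad T=\lfloor N^\delta\rfloor,\quad t=s+T/N,\quad A_1=R^{\beta_1},\quad A_2=R^{\beta_2},\quad\varsigma=R^{-\eta}.
\]
Then $R^{\eta/80}\sim T^{1/4}$, $\varsigma\le T^{-20}$, and
\begin{equation}\label{small}
N^{-\nu}+\frac{A_2}{A_1}+\frac{A_1}R+\frac{R^{k+1}}{NA_1A_2}=O(\varsigma).
\end{equation}
For $r\in[s,t]$ let $\zeta_r=(Z^0_{s,r},\int_s^ru^\gamma dZ^1,\int_s^ru^\gamma dZ^2)$. We regard
\[
\hat v=v/A_1,\qquad\hat w=w/A_2,\qquad\hat\zeta=\zeta/A_2
\]
as functions of $\tau=N(r-s)\in[0,T]$. Since $0\le N(s-s_N)\le1/N$, the first bound in \eqref{good} gives
\begin{equation}\label{Zhat}
|\hat Z_\tau|\le(1+\tau)T^{1/8}\le T^2,\qquad N^HZ_{s,r}=\hat Z_\tau+O(T\varsigma).
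\end{equation}

{\bf Step 2.} We argue on the maximal subinterval of $[s,t]$, starting at $s$, on which
\begin{equation}\label{boot}
|u-R|\le R/2,\qquad|\hat v|\le T,\qquad|\hat w|\le T.
\end{equation}
There $|x|\le CR$ and $|F(x)|\le CT^2R^nA_1=o(R^{n+1})$. The cutoffs in \eqref{cutoff} are therefore inactive, and $b=-ax+F$ in both examples.

Using $R^\ell A_2=R^nA_1$ and \eqref{small}, we get $|b^0|\le CT^2NA_1^2/R$. Also $|\zeta^0|\le CT^2A_2$, by \eqref{Zhat} if $\gamma=0$ and trivially if $\gamma=1$. Since $0\le|x|-u\le(v^2+w^2)/(2u)$, it follows that
\begin{equation}\label{ufrozen}
\int_s^r|b^0|\,dr'+|u_r-R|+\big||x_r|-R\big|=O(T^3\varsigma A_1).
\end{equation}
The other two equations read
\[
d\hat v=(-p_1\hat v+\iota p_2\hat w)\,d\tau+\frac{A_2}{A_1}\,d\hat\zeta^1,\qquad d\hat w=-p_1\hat w\,d\tau+d\hat\zeta^2,
\]
with $p_1=(u^n+a)/N$ and $p_2=u^\ell R^{n-\ell}/N$. By \eqref{small}, \eqref{Zhat} and \eqref{ufrozen},
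\[
p_i=1+O(T^3\varsigma),\qquad\hat\zeta^i=\hat Z^i+O(T^5\varsigma),\qquad i=1,2.
\]
For $\gamma=1$ the second estimate uses $\zeta^i_r=u_rZ^i_{s,r}-\int_s^rZ^i_{s,r'}b^0\,dr'$.

Let $(\bar v,\bar w)$ solve \eqref{filter}, driven by $\hat Z$, with initial value $(\hat v_0,\hat w_0)$. Explicitly,
\[
\bar v=v^*+(e_1+\iota e_2\tau)e^{-\tau},\qquad\bar w=w^*+e_2e^{-\tau},
\]
where $e_1=\hat v_0-v^*_0$ and $e_2=\hat w_0-w^*_0$ are $O(T^{1/4})$. The $C^1$ function $y=\hat w-\bar w-(\hat\zeta^2-\hat Z^2)$ satisfies $y_0=0$ and $y'=-y+O(T^5\varsigma)$, so $y=O(T^5\varsigma)$. The same argument then applies to $y=\hat v-\bar v-(A_2/A_1)\hat\zeta^1$. Hence
\begin{equation}\label{track}
\hat v=\bar v+O(T^5\varsigma),\qquad\hat w=\bar w+O(T^5\varsigma).
\end{equation}
In particular $\hat v,\hat w=O(T^{1/4})$. Together with \eqref{ufrozen}, this shows that the inequalities \eqref{boot} remain strict. So the solution exists, and all the estimates hold, on the whole of $[s,t]$. At the end of the block we have $|\hat v_T|,|\hat w_T|\le2T^{1/8}$ and $u_t\sim R$. Therefore $x_t\in\cU$.

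\medskip
{\bf Step 3.} The path $x-\zeta$ is $C^1$ with derivative $b(x)$. Differentiating $\frac12|x-\zeta|^2$ gives the identity
\[
\frac{|x_t|^2-|x_s|^2}2=-\int_s^ta|x|^2dr+\sum_{i=0}^2\cE_i,\qquad\cE_i=x^i_t\zeta^i_t-\frac12(\zeta^i_t)^2-\int_s^t\zeta^ib^i\,dr.
\]
The damping integral is $O(R^{k+1}T/N)=O(T\varsigma A_1A_2)$. From \eqref{ufrozen} and $b^2=-NA_2p_1\hat w$ we obtain
\[
\cE_0=R\zeta^0_t+O(T^5\varsigma A_1A_2),\qquad\cE_2=O(T^4A_2^2)=O(T^4\varsigma A_1A_2).
\]
By \eqref{track}, $b^1=NA_1(-p_1\hat v+\iota p_2\hat w)=NA_1(\bar v'+O(T^5\varsigma))$. Thus
\[
\frac{\cE_1}{A_1A_2}=\bar v_T\hat Z^1_T-\int_0^T\hat Z^1\bar v'\,d\tau+O(T^8\varsigma)=\int_0^Tv^*d\hat Z^1+O(T^{3/8}).
\]
The last equality uses \eqref{Zhat}, and the fact that $\bar v-v^*$ and its derivative are $O(T^{1/4}(1+\tau)e^{-\tau})$.

Put $\bar R=(|x_s|+|x_t|)/2$. By \eqref{ufrozen}, $(R-\bar R)\zeta^0_t=O(T^5\varsigma A_1A_2)$. Collecting the terms and using \eqref{good}, we find
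\[
\bar R\big(|x_t|-|x_s|-Z^0_{s,t}\big)\ge A_1A_2\Big(\frac\vartheta2T-CT^{3/8}\Big).
\]
Now $\bar R\sim R$ and $A_1A_2T/R\sim R^\mu(t-s)$. For large $R$ we conclude that
\begin{equation}\label{growth}
|x_t|-|x_s|-Z^0_{s,t}\ge\frac\vartheta4R^\mu(t-s).
\end{equation}

{\bf Step 4.} Let $x_0\in\cU$ with $u_0$ large. Let $0=t_0<t_1<\dots$ be the ends of successive blocks, and put $P_j=|x_{t_j}|-Z^0_{t_j}$. Blocks have length at most one, $Z^0$ is bounded on $[0,2]$, and $|x|/u\to1$ as $|x|\to\infty$ in $\cU$. By induction, Steps 2 and 3 show that as long as $t_j\le1$ we have $x_{t_j}\in\cU$, $u_{t_j}\ge P_j/2\ge P_0/2$, and
\[
P_{j+1}\le2P_j,\qquad P_{j+1}-P_j\ge cP_{j+1}^\mu(t_{j+1}-t_j).
\]
Since $\mu>1$, this gives
\[
t_{j+1}\le\frac1c\int_{P_0}^\infty r^{-\mu}dr<\frac12
\]
when $u_0$ is large enough. The construction therefore never stops, and the block lengths $T/N$ tend to zero. This forces $u_{t_j}\to\infty$, so $T_\infty(x_0)\le\frac12$. We have proved (i), with the open set $\cU\cap\{u>R_1(\omega)\}$ for a suitable $R_1(\omega)$.

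\medskip
{\bf Step 5.} Let $\mathcal H$ be a countable set of smooth paths which vanish on $(-\infty,0]$, are constant on $[1,\infty)$, and are uniformly dense among the continuous paths on $[0,1]$ starting at zero. They belong to the Cameron--Martin space of $B^H$.

By (i), for a.e.\ $\omega$ there is a nonempty open set $O$ of states at time $1$ whose solutions explode before time $2$. This property of $O$ depends only on the increments of $\omega$ after time $1$. The set of driving paths on $[0,1]$ which steer $x_0$ into $O$ is open in the uniform norm. It is nonempty because $\Sigma$ is onto. So for a.e.\ $\omega$ there is $f\in\mathcal H$ with $\omega+f\in\{T_\infty(x_0)<2\}$. If this event were null, its countably many translates would be null by the Cameron--Martin theorem, which is a contradiction.
\end{proof}

\begin{remark}
For additive noise, a rotation achieves $c_\Sigma\ne0$ whenever $\Sigma\Sigma^{\rm T}$ is not a multiple of the identity. If $\Sigma$ is invertible, the substitution $y=\Sigma^{-1}x$ gives an exploding equation $dy=\tilde b(y)\,dt+dB^H$ with standard noise, polynomial drift and a positive definite quadratic form $V$ satisfying $\langle\nabla V,\tilde b\rangle=-2V$. We do not treat the special case in which the noise is isotropic for the very inner product that defines $V$.
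\end{remark}

\subsection{The case $H=\frac12$}

For Brownian noise, each fixed initial value has a global solution almost surely. The flow, however, breaks down at the same threshold. That fast rotation can destroy the flow was suggested in \cite{SS} and proved by Chemnitz, Engel and Scheutzow \cite{CES} for strong shear. Their example, as reported in \cite{LY}, has $k=1$ and $m>5$. We use the same mechanism with an oscillating angular velocity, which reaches every $m>2k+1$. Repeated selection of the fastest point of a connected set goes back to \cite{LS}.

\begin{theorem}\label{brown}
Let $H=\frac12$ and $1\le k<\beta:=(m-1)/2$. On $\mathbb C=\R^2$ define $b\in\cD(k,m)$ by
\[
b(z)=\big(-a(z)+i\Theta(|z|)\big)z,\qquad\Theta(r)=(1-\chi(r))\,r^{2\beta}\sin\frac{r^{1+\beta}}{1+\beta}.
\]
For every $\sigma\ne0$, almost surely some solution of $dz=b(z)\,dt+\sigma\,dB$ explodes before time $1$.
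\end{theorem}

The following lemma is proved in the Appendix.

\begin{lemma}\label{two}
There are $c,C>0$ such that the following holds for all large $r$, with $\delta=r^{-\beta}$. If two solutions start at deterministic points with $|z_0|=r$ and $|z'_0|=r-\delta$, then $\Delta=\max\{|z_{\delta^2}|,|z'_{\delta^2}|\}-r$ satisfies $E\Delta\ge c\delta$ and $E\Delta^2\le C\delta^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{brown}]
Let $R$ be large, write $\varphi_t=\varphi(t,\omega)$, and put $\tau=\min_{x\in[0,R]}T_\infty(x)$. We define stopping times $t_j$ and points $z_j$ with moduli $r_j$, starting from $t_0=0$ and $z_0=R$. The sequence is frozen as soon as $t_j\ge\tau$, or $r_j\le\sqrt R$, or $|\varphi_{t_j}(0)|\ge\sqrt R/2$.

Otherwise $z_j$ lies on the curve $\varphi_{t_j}([0,R])$, which therefore contains a point of modulus $r_j-r_j^{-\beta}$. Let $z_j'$ be the first such point along the curve. Put $t_{j+1}=t_j+r_j^{-2\beta}$, run both points until that time, and let $z_{j+1}$ be the one of larger modulus.

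The function $f(r)=(1+r)^{1-\beta}$ satisfies $f'(r)\le-cr^{-\beta}$ and $f(r+\Delta)\le f(r)+f'(r)\Delta+C\Delta^2/r^2$ for $r\ge1$ and $\Delta\ge-r$. By Lemma \ref{two} and the strong Markov property, $f(r_j)+c't_j$ is a nonnegative supermartingale, for some $c'>0$ independent of $R$. With probability at least $1-f(R)/f(\sqrt R)$ it stays below $f(\sqrt R)$. So, with probability tending to one as $R\to\infty$,
\[
r_j>\sqrt R\ \text{ and }\ t_j\le\tfrac12\ \text{ for all }j,\qquad\sup_{t\le1}|\varphi_t(0)|<\sqrt R/2.
\]
On this event, if the sequence is frozen, then $\tau\le t_j\le\frac12$ for some $j$. If it is never frozen, then $\sum_jr_j^{-2\beta}<\infty$, so $r_j\to\infty$ and again $\tau\le\frac12$.
\end{proof}

\section{Applications: Sharp conditions for attractors and stability}

\begin{theorem}\label{sharp}
Let $1\le k\le m$ and $m>1$.
\begin{itemize}
\item[(i)] Let $H\in(0,1)$. Equation \eqref{sde} has a global flow and a random attractor, for every $b\in\cD(k,m)$ and all sufficiently small constant matrices $g$, if and only if
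\[
k\ge(1-H)(m-1).
\]
If the inequality is strict, $g$ need not be small.
\item[(ii)] Let $H\in(\frac13,1)$, $H\ne\frac12$, and let $B^H$ be scalar. The zero solution of $dx=b(x)\,dt+Cx\,dB^H$ is a.s.\ globally exponentially stable, for every $b\in\cD(k,m)$ and all sufficiently small matrices $C$, if and only if
\[
k\ge1+(1-H)(m-1).
\]
In that case it suffices that $h>K''|C|L^{1-H}$, where $K''$ depends only on $H$ and $m$.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency in (i) is Corollary \ref{power} with $\gamma=0$ and $\delta=1$.

For sufficiency in (ii), we may assume $C\ne0$. Apply Theorem \ref{lyap}(iii) with $V=|x|$, $|v|_x=2|v|/|x|$, $R_0=0$, $p=m-1$ and $q=0$. On $D_x$ we have $|b|_x\le c_1L\bar V(x)^{m-1}$ and $|D^jg|_x+|D^jG|_x\le c_1|C|$, for some $c_1=c_1(m)\ge1$. Since \eqref{class} implies $h\le L$, the smallness condition gives $c_1|C|\le L^H$ when $K''\ge c_1$. Thus $(\mathbf H_2)$ holds with constants $c_1L$ and $c_1|C|$. For $K''$ large, $(\mathbf H_3)$ holds with $\alpha=h-K''|C|L^{1-H}>0$.

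Necessity follows from Theorems \ref{explosion} and \ref{brown}, because the drifts there do not depend on the intensity of the noise. In (ii) we take $Z=\sigma(0,B^H,B^H)$.
\end{proof}

In higher dimensions, a quadratic nonlinearity of hydrodynamic type is enough for explosion. The proof lifts the system to tensor powers, a device used for deterministic systems in \cite{TdL}.

\begin{corollary}
Let $H\in(\frac13,1)$, $H\ne\frac12$. In some finite dimension there are matrices $A,C$ and a bilinear map $Q$, with $\langle X,AX\rangle\le-|X|^2$ and $\langle Y,Q(X,Y)\rangle=0$ for all $X,Y$, with the following property. For every $\sigma\ne0$, the equation
\[
dX=[AX+Q(X,X)]\,dt+\sigma CX\,dB^H
\]
has deterministic initial values whose solutions explode with probability arbitrarily close to one.
\end{corollary}

\begin{proof}
Take the polynomial example $dx=[-x+F(x)]\,dt+\sigma C_0x\,dB^H$, where $C_0x=(0,u,u)$. By \eqref{F}, $F(x)=S(x)x$ for the skew matrix
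\[
S=fe^{\rm T}-ef^{\rm T},\qquad e=(1,0,0)^{\rm T},\quad f=(0,\,-u^{n-1}v+\iota u^{\ell-1}w,\,-u^{n-1}w)^{\rm T}.
\]
Its entries are polynomials of degree at most $\ell$ without constant term. So $S(x)=\tilde S(X)$ for a linear, skew-valued function $\tilde S$ of $X=(x,x^{\otimes2},\dots,x^{\otimes\ell})$.

For a $3\times3$ matrix $M$, let $\pi(M)$ act on each tensor power by the Leibniz rule. It is skew whenever $M$ is. By the chain rule, $X$ solves the stated equation with $A=\pi(-I)$, $Q(X,Y)=\pi(\tilde S(X))Y$ and $C=\pi(C_0)$. It explodes together with $x$.
\end{proof}

\begin{example}[Lorenz system]
Consider the Lorenz drift with positive parameters $s,r,\beta$. After the third coordinate is shifted by $r+s$, it becomes
\[
b(x)=\big(s(x_2-x_1),\ -sx_1-x_2-x_1x_3,\ x_1x_2-\beta x_3-\beta(r+s)\big).
\]
Then $\langle x,b(x)\rangle=-sx_1^2-x_2^2-\beta x_3^2-\beta(r+s)x_3$, so $k=1$ and $m=2$. In \cite{DJ} a strong Lyapunov function is found for additive noise, and finding one for multiplicative noise is noted to be difficult.

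Let $g$ be smooth, with $g$, $Dg$ and $D^2g$ bounded. Corollary \ref{power} applies with $\gamma=\delta=0$ and $k_*=2(1-H)$. For $H>\frac12$ there is a random attractor for every such $g$. For $H=\frac12$ there is always a global flow, and there is a random attractor when the three bounds are small. The same conclusions hold for every system with linear damping, constant forcing and a quadratic energy-conserving nonlinearity, such as the Galerkin approximations of the Navier--Stokes equations.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{chaos}]
The variance of the sum is at most $Cn\sum_{i=1}^ni^{2H-2}\le Cn^{2\bar H}$. On a finite sum of Wiener chaoses all $L^r$ norms are equivalent \cite[Chapter 5]{janson}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{grid}]
By self-similarity we may replace $\xi_{N,i}$ by $\xi_i=\Xi([i,i+1])$. Choose a multiple $r_0$ of $4$ with $r_0\ge1/\nu$ and $r_0(H-\nu)>2$. The Besov--H\"older embedding \cite[Corollary A.2]{FV} gives
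\[
\xi_i^{r_0}\le U_i:=C\iint_{i\le s<t\le i+1}\frac{|B_{s,t}|^{r_0}+|\mathbb B_{s,t}|^{r_0/2}}{(t-s)^{\nu r_0+2}}\,ds\,dt,
\]
with Euclidean norms. The sequence $U_i$ is stationary and lies in the chaoses of order at most $r_0$. Each $U_i$ is a function of the increments of $B$ on $[i,i+1]$.

For functionals of two jointly Gaussian spaces, the maximal correlation equals the maximal correlation of linear functionals \cite[Chapter 10]{janson}. To bound the latter it suffices to take $d'=1$. For a step function $f$ on $[0,1]$ we have $E(\int f\,dB)^2=c\int|\hat f(\xi)|^2|\xi|^{1-2H}d\xi$. Extend a function $\phi\in C^1[0,1]$ to one supported in $[-1,2]$. Plancherel's theorem and the Cauchy--Schwarz inequality then give
\[
\Big|\int_0^1f\phi\,ds\Big|\le C\|\phi\|_{C^1}\Big\|\int f\,dB\Big\|_{L^2}.
\]
For $i\ge2$, the covariance of linear functionals on $[0,1]$ and $[i,i+1]$ is given by the kernel $H(2H-1)(i+t-s)^{2H-2}$ on $[0,1]^2$, whose $C^2$ norm is $O(i^{2H-2})$. Applying the last inequality in each variable shows that their correlation is $O(i^{2H-2})$. So Lemma \ref{chaos} applies to $(U_i)$.

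Take $K_0=2+EU_0$ and put $S_n=\sum_{i=0}^{n-1}(U_i-EU_i)$. Since $\xi_i^{1/\nu}\le1+U_i$, stationarity gives, for $r'$ large,
\[
EM_N^r\le N\sum_{n\ge1}E(S_n-n)_+^r\le N\sum_{n\ge1}n^{r-r'}E|S_n|^{r'}\le CN\sum_{n\ge1}n^{r-r'(1-\bar H)}\le C_rN.
\]
As $r$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gain}]
Put $U_i=\int_i^{i+1}v^*dZ^1$. The process $v^*$ is $C^1$. After summation by parts, dominated convergence shows that the Riemann sums for $U_0$ converge in $L^1$. By stationarity, $EU_0=\lim_{j\to\infty}jE[v^*_0Z^1_{1/j}]$. Now
\[
v^*_0=\iota\int_0^\infty(1-r)e^{-r}Z^2_{-r}\,dr,\qquad E[Z^2_{-r}Z^1_\tau]=\frac{c_\Sigma}2\big(r^{2H}+\tau^{2H}-(r+\tau)^{2H}\big).
\]
The term $\tau^{2H}$ does not contribute, because $\int_0^\infty(1-r)e^{-r}dr=0$. Hence
\[
EU_0=-\iota c_\Sigma H\int_0^\infty(1-r)e^{-r}r^{2H-1}dr=\iota c_\Sigma H(2H-1)\Gamma(2H),
\]
which is the stated value of $\vartheta$.

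Integration by parts gives
\[
U_i=v^*_{i+1}Z^1_{i,i+1}-\int_i^{i+1}Z^1_{i,\tau}(\iota w^*_\tau-v^*_\tau)\,d\tau,
\]
so $U_i$ lies in the chaoses of order at most two. Truncating the integrals that define $v^*$ and $w^*$ at $r=i/2$ causes an $L^2$ error $O(e^{-i/4})$. Increments of $Z$ over intervals of lengths $r,r'$ at distance at least $i/4$ have covariance $O(rr'i^{2H-2})$. So each Gaussian factor of $U_0$ has covariance $O(i^{2H-2})$ with each Gaussian factor of $U_i$. Wick's formula then shows that Lemma \ref{chaos} applies.

The process $\hat Z$ has the law of $Z$. By Markov's inequality, the third bound in \eqref{good} therefore fails with probability $O(T^{-r})$ for every $r$. The same is true of the first two bounds, since the corresponding quantities on unit intervals are stationary and have all moments. For each $N$ there are $N^2+1$ values of $s_N$, and the Borel--Cantelli lemma completes the proof.
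\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
Write the two solutions at time $\delta^2s$ as $(r+\delta\rho_j(s))e^{i\phi_j(s)}$, $j=1,2$, so that $\rho_1(0)=0$ and $\rho_2(0)=-1$. They a.s.\ do not hit the origin. It\^o's formula gives, with a planar Brownian motion $W$,
\begin{align*}
d\rho_j&=\delta\,D(r+\delta\rho_j)\,ds+\sigma\langle e^{i\phi_j},dW\rangle,\\
d\phi_j&=\delta^2\Theta(r+\delta\rho_j)\,ds+\frac{\sigma\delta}{r+\delta\rho_j}\langle ie^{i\phi_j},dW\rangle,
\end{align*}
where $D(r)=-a(r)r+\sigma^2/(2r)$. The function $D$ is decreasing, and $\delta D(r)\to0$ because $\beta>k$. Hence $\rho\,\delta D(r+\delta\rho)\le|\rho|$ for large $r$, and It\^o's formula for $\rho_j^2$ gives $E\rho_j(1)^2\le C$. This proves the bound on $E\Delta^2$, and shows that $\Delta/\delta$ is uniformly integrable.

Suppose that the lower bound fails, so that $\limsup E\Delta/\delta\le0$ along some sequence of data with $r\to\infty$. Along a subsequence the initial angles converge, and $r^{1+\beta}/(1+\beta)$ converges modulo $2\pi$ to some $\psi$. The coefficients above then converge locally uniformly to those of
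\begin{equation}\label{limit}
d\rho_j=\sigma\langle e^{i\phi_j},dW\rangle,\qquad d\phi_j=\sin(\psi+\rho_j)\,ds,\qquad j=1,2.
\end{equation}
These are bounded and Lipschitz, so the solutions converge in law. In \eqref{limit} the process $\rho_1$ is a martingale. Therefore $E\Delta/\delta\to E(\rho_2(1)-\rho_1(1))_+$, and it remains to show that this limit is positive.

The It\^o and Stratonovich forms of \eqref{limit} coincide. By the support theorem \cite{SV}, it suffices to find a smooth control in place of $W$ for which $\rho_2(1)>\rho_1(1)$. A displacement $\xi$ of the control during a very short time changes $\rho_j$ by nearly $\sigma\langle e^{i\phi_j},\xi\rangle$, and leaves the angles nearly unchanged.

If $e^{i\phi_1}\ne e^{i\phi_2}$, one such displacement achieves $\rho_2>\rho_1$, and we then keep the control constant. If the angles agree, first move both $\rho_j$ by a nearly common amount, chosen so that $\sin(\psi+\rho_1)\ne\sin(\psi+\rho_2)$. This is possible because $\rho_1-\rho_2$ stays close to $1$. After a suitable short wait the angles differ, and we are in the first case.
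\end{proof}

\end{document}
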